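\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesection}{\Alph{section}}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\bR}{\mathbf R}
\newcommand{\Dcoh}{\mathbf D^b_{\rm coh}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\RHom}{\mathbf R\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
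\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Injectivity and vanishing for Du Bois complexes]{A short proof of injectivity and vanishing for Du Bois complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a half-page proof of the injectivity and vanishing theorems of Popa, Shen and Vo for the Du Bois complexes of isolated singularities. It rests on the fact that a singular cohomology class of positive degree is locally zero. The same idea gives a short proof of Kov\'acs's extension to arbitrary singularities, using neither cyclic covers nor Hodge modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex variety, and let $\DB_X^k$, for $k\ge 0$, be its Du Bois complexes. They play the role of the sheaves of $k$-forms on a smooth variety, but may have cohomology in positive degrees. Following \cite{SVV}, one calls $X$ \emph{pre-$k$-Du Bois} if $\cH^i\DB_X^p=0$ whenever $i>0$ and $p\le k$; for $k=-1$ this is no condition. Popa, Shen and Vo \cite{PSV} proved a vanishing theorem and an injectivity theorem for the first Du Bois complex that such a hypothesis does not cover. This note gives a simpler proof of both.

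\subsection*{Vanishing}
The first statement is \cite[Theorem A]{PSV}. Its case $k=0$ goes back to Steenbrink \cite{St}.

\begin{introtheorem}\label{thm:vanishing}
If $X$ has isolated singularities and is pre-$(k-1)$-Du Bois, then $\cH^i\DB_X^k=0$ whenever
\[0<i<\depth \cH^0\DB_X^k-1.\]
\end{introtheorem}

\subsection*{Injectivity}
In \cite{PSV} this is deduced from the central result of that paper, \cite[Theorem D]{PSV}. Its predecessors are the theorems of Kov\'acs--Schwede \cite{KS} for $k=0$ and of Musta\c t\u a--Popa \cite{MP} for local complete intersections. We write $\omega_X^\bullet$ for the dualizing complex.

\begin{introtheorem}\label{thm:injectivity}
If $X$ has isolated singularities and is pre-$(k-1)$-Du Bois, then for every $j$ the canonical morphism $\cH^0\DB_X^k\to\DB_X^k$ induces an injection
\[\sExt^j_{\cO_X}(\DB_X^k,\omega_X^\bullet)\hookrightarrow \sExt^j_{\cO_X}(\cH^0\DB_X^k,\omega_X^\bullet).\]
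\end{introtheorem}

The original proof first compactifies $X$ without adding singularities. It then assembles the sheaves $\cH^0\DB_X^p$ into a second de Rham complex, and compares this with $\DB_X^\bullet$ to obtain a surjection on global cohomology. Finally it applies global duality, and returns from hypercohomology to cohomology sheaves by a spectral sequence argument.

The proof in \S\ref{scn:isolated} keeps the Hodge-theoretic input, which is $E_1$-degeneration on a projective variety, but draws a different conclusion from it: \emph{a global class of positive degree in $\DB_X^k$ has zero germ at every pre-$(k-1)$-Du Bois point.} The reason is that its image in $\DB_X^\bullet/F^{k+1}$ comes from singular cohomology. This takes one diagram, and both theorems are then read off from one long exact sequence of local cohomology. Any projective closure of $X$ will do, and neither the second de Rham complex nor the spectral sequence argument is needed. Duality serves only to restate the result as Theorem \ref{thm:injectivity}, and is not used for Theorem \ref{thm:vanishing}.

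Working with local cohomology on an arbitrary compactification is an idea of Kov\'acs \cite{Ko1}, in the case $k=0$. It was adapted to higher $k$, using the second de Rham complex above, in the proof of \cite[Theorem B]{SVV}. Related statements can be found in \cite[\S3]{KW} and, for logarithmic complexes on a resolution, in \cite[Lemma 3.1]{FL}.

\subsection*{Non-isolated singularities}
The following was proposed as \cite[Conjecture G]{PSV}.

\begin{introtheorem}\label{thm:general}
The conclusion of Theorem \ref{thm:injectivity} holds for every pre-$(k-1)$-Du Bois variety.
\end{introtheorem}

Kov\'acs \cite{Ko2} proved it by means of cyclic covers and hyperplane sections, with a further argument to handle non-projective varieties. Chen, Dirks and Olano \cite{CDO} gave a second proof, based on filtered duality and strictness in Saito's theory of mixed Hodge modules. In \S\ref{scn:general} we obtain it from the same idea as Theorem \ref{thm:injectivity}, applied to cohomology relative to a general hypersurface. Only Deligne's mixed Hodge theory is required. That section is not used in the proofs of Theorems \ref{thm:vanishing} and \ref{thm:injectivity}.

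\section{Preliminaries}

A variety is a reduced separated scheme of finite type over $\CC$, and all points are closed.

\subsection{Du Bois complexes}\label{scn:DB}
Let $\epsilon\colon X_\bullet\to X$ be a hyperresolution. We view it as a finite semi-simplicial smooth variety, proper over $X$ and satisfying cohomological descent. The complex $\DB_X^\bullet=\bR\epsilon_*\Omega^\bullet_{X_\bullet}$ carries the filtration $F$ by degree of forms, and we set
\[\DB_X^p=\Gr_F^p\DB_X^\bullet[p]=\bR\epsilon_*\Omega^p_{X_\bullet},\qquad \DB_X^{\le k}=\DB_X^\bullet/F^{k+1}\DB_X^\bullet.\]
Thus there are exact triangles
\begin{equation}\label{eq:triangle}
\DB_X^k[-k]\longrightarrow\DB_X^{\le k}\longrightarrow\DB_X^{\le k-1}\overset{+1}{\longrightarrow}.
\end{equation}
We use the following standard facts; see \cite{DB}, especially Theorem 4.5, or \cite[\S7.3]{PS}.

\begin{itemize}
\item The complex $\DB_X^p$ lies in $\Dcoh(X)$ and has no cohomology in negative degrees. Its formation commutes with restriction to open subsets and with analytification, and it equals $\Omega_X^p$ on the smooth locus.
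\item In the analytic topology $\DB_X^\bullet\simeq\CC_X$. If $X$ is projective, the spectral sequence of $F$ on hypercohomology degenerates at $E_1$. Equivalently, for all $j$ and $k$ we have a surjection
\begin{equation}\label{eq:hodge}
H^j(X,\CC)\twoheadrightarrow\HH^j(X,\DB_X^{\le k}).
\end{equation}
\end{itemize}

\subsection{Local cohomology and depth}\label{scn:local}
For $A\in\Dcoh(X)$ and $x\in X$, let $\HH^i_x(A)$ be the hypercohomology with support in $x$. It depends only on a neighborhood of $x$. Forgetting the support and taking the germ give natural maps
\begin{equation}\label{eq:germ}
\HH^i_x(A)\longrightarrow\HH^i(X,A)\longrightarrow(\cH^iA)_x.
\end{equation}
Their composition is an isomorphism if $A$ is zero on a punctured neighborhood of $x$.

The depth of a coherent sheaf $\cF$ is the minimum of the depths of its nonzero stalks, so $H^i_x(\cF)=0$ for $i<\depth\cF$.

Local duality \cite[V.6.2]{Ha} is a natural isomorphism
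\[\HH^i_x(A)\simeq\Hom_{\cO_{X,x}}\big(\sExt^{-i}_{\cO_X}(A,\omega_X^\bullet)_x,\,E_x\big),\]
where $E_x$ is the injective hull of the residue field. The functor $\Hom(-,E_x)$ is exact and faithful. Hence a morphism in $\Dcoh(X)$ induces an injection on $\sExt^{-i}_{\cO_X}(-,\omega_X^\bullet)$ if and only if it induces a surjection on $\HH^i_x$ for every $x$.

\section{Injectivity theorems}

\subsection{Proof of Theorem \ref{thm:injectivity}}\label{scn:isolated}
If the singularities of $X$ are isolated, every point has a smooth punctured neighborhood. By local duality it therefore suffices to prove the following more precise statement.

\begin{theorem}\label{thm:local}
Suppose that a variety $X$ is pre-$(k-1)$-Du Bois near a point $x$, and pre-$k$-Du Bois on a punctured neighborhood of $x$. Then
\[H^i_x(\cH^0\DB_X^k)\longrightarrow\HH^i_x(\DB_X^k)\]
is surjective for all $i$, and $(\cH^i\DB_X^k)_x$ embeds in $H^{i+1}_x(\cH^0\DB_X^k)$ for all $i>0$.
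\end{theorem}

Hodge theory enters through the next lemma, whose hypothesis on the singularities concerns the point $x$ alone.

\begin{lemma}\label{lem:germ}
If $X$ is projective, and pre-$(k-1)$-Du Bois near $x$, then the germ map
\[\rho\colon\HH^i(X,\DB_X^k)\longrightarrow(\cH^i\DB_X^k)_x\]
is zero for all $i>0$.
\end{lemma}

\begin{proof}
The stalk of a coherent sheaf embeds in the stalk of its analytification, so we may work in the analytic topology. The morphisms $\DB_X^k[-k]\to\DB_X^{\le k}\leftarrow\CC_X$ give a commutative diagram
\[
\begin{tikzcd}[column sep=1.8em]
\HH^i(X,\DB_X^k)\ar[r]\ar[d,"\rho"] & \HH^{i+k}(X,\DB_X^{\le k})\ar[d] & H^{i+k}(X,\CC)\ar[l,two heads]\ar[d]\\
(\cH^i\DB_X^k)_x\ar[r,"u"] & (\cH^{i+k}\DB_X^{\le k})_x & (\cH^{i+k}\CC_X)_x=0.\ar[l]
\end{tikzcd}
\]
The top right arrow is surjective by \eqref{eq:hodge}, so the middle vertical arrow is zero. Near $x$, the graded pieces of $\DB_X^{\le k-1}$ are sheaves placed in degrees $0,\dots,k-1$. Hence $(\cH^{i+k-1}\DB_X^{\le k-1})_x=0$, and $u$ is injective by \eqref{eq:triangle}. It follows that $\rho=0$.
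\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The hypotheses and the conclusions are local at $x$. We may thus replace $X$ by any projective closure of an affine neighborhood of $x$. Let $C=\tau_{>0}\DB_X^k$ be the cone of $\cH^0\DB_X^k\to\DB_X^k$. It is zero on a punctured neighborhood of $x$, so $\HH^i_x(C)=(\cH^iC)_x$, and the long exact sequence of local cohomology reads
\[H^i_x(\cH^0\DB_X^k)\longrightarrow\HH^i_x(\DB_X^k)\overset{\delta}{\longrightarrow}(\cH^iC)_x\longrightarrow H^{i+1}_x(\cH^0\DB_X^k).\]
For $i\le0$ the target of $\delta$ is zero. For $i>0$ it is $(\cH^i\DB_X^k)_x$, and by naturality $\delta$ is the composition \eqref{eq:germ} for $A=\DB_X^k$. This factors through $\rho$, which vanishes by Lemma \ref{lem:germ}. So $\delta=0$ for all $i$, which gives both assertions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{scn:general}
When $\tau_{>0}\DB_X^k$ has support of positive dimension, germs no longer detect its local cohomology. As in \cite{KS}, we use instead the cohomology of its negative twists. To be able to twist, we replace $\DB_X^{\le k}$ by a complex with linear differentials.

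The theorem is local, so we may take a projective variety $X\subseteq P=\PP^N$, with arbitrary singularities, and prove the conclusion over the open set where $X$ is pre-$(k-1)$-Du Bois. By GAGA we may work in the analytic topology. We fix a hyperresolution by smooth projective varieties, write $\epsilon\colon X_\bullet\to P$ for its map to $P$, and regard the $\DB_X^p$ as complexes on $P$.

Let $f\colon Z\to P$ be a morphism from a smooth variety. Let $q\colon P\times Z\to Z$ be the projection, and let $I$ be the ideal of the graph of $f$, which we identify with $Z$. The de Rham differential of $P\times Z$ relative to $P$ sends $I^aq^*\Omega_Z^p$ into $I^{a-1}q^*\Omega_Z^{p+1}$. It therefore defines a complex on $Z$,
\[J_Z=[J_Z^0\to\cdots\to J_Z^k],\qquad J_Z^p=q^*\Omega_Z^p/I^{k+1-p}q^*\Omega_Z^p.\]
This complex is $f^{-1}\cO_P$-linear through the first projection, it is functorial for morphisms over $P$, and its last term is $J_Z^k=\Omega_Z^k$. It is a truncated form of Grothendieck's linearization of the de Rham complex; see \cite[\S6]{BO}. (The induced $\mathcal D$-modules used in \cite{CDO} are a dual construction.) Setting $J=\bR\epsilon_*J_{X_\bullet}$, we obtain $\cO_P$-linear morphisms
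\[\theta\colon\DB_X^k[-k]\overset{\iota}{\longrightarrow}J\longrightarrow\tau_{>k}J.\]

\begin{lemma}\label{lem:J}
The complex $J$ lies in $\Dcoh(P)$. Near any point at which $X$ is pre-$(k-1)$-Du Bois, $\iota$ induces an isomorphism $(\tau_{>0}\DB_X^k)[-k]\simeq\tau_{>k}J$.
\end{lemma}

\begin{proof}
The conormal bundle of the graph is $f^*\Omega_P^1$. So the $I$-adic filtration on $J_Z^p$ has graded pieces $f^*\Sym^a\Omega_P^1\otimes\Omega_Z^p$, for $0\le a\le k-p$. By the projection formula, the cone of $\iota$ is an iterated extension of the complexes
\[\Sym^a\Omega_P^1\otimes\DB_X^p[-p],\qquad 0\le p\le k-1,\quad 0\le a\le k-p.\]
This proves the first assertion. Near a pre-$(k-1)$-Du Bois point these complexes lie in degrees $\le k-1$, so $\cH^j(\iota)$ is an isomorphism for $j>k$.
\end{proof}

The counterpart of Lemma \ref{lem:germ} needs no hypothesis on the singularities.

\begin{proposition}\label{prop:twist}
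For all $m\ge1$, the morphism $\theta\otimes\cO_P(-m)$ is zero on hypercohomology.
\end{proposition}

\begin{proof}
By Bertini's theorem, a general hypersurface $D\subset P$ of degree $m$ pulls back to a smooth, possibly empty, divisor $E$ on each component $f\colon Z\to P$ of $X_\bullet$. Put $\Omega^\bullet_{Z,E}=\ker(\Omega_Z^\bullet\to\Omega_E^\bullet)$, and let $\Omega_{Z,E}^{\le k}$ be its quotient by the forms of degree $>k$. The latter has the subcomplex
\[K_Z=\big[\cO_Z(-(k+1)E)\to\Omega_Z^1(-kE)\to\cdots\to\Omega_Z^k(-E)\big].\]
These complexes, and the maps between complexes below, are compatible with the face maps of $X_\bullet$. Set $K=\bR\epsilon_*K_{X_\bullet}$.

\smallskip\noindent
\emph{Step 1: $\iota\otimes\cO_P(-D)$ factors through $K$.}
Let $s$ be a local equation of $D$, and let $t=s\circ f$. On the $I$-adic graded pieces of $J_Z^p$, the function $s$ acts as the nonzerodivisor $t$. So the twist $J_Z(-D)$ is the subcomplex $sJ_Z$ of $J_Z$. Since $q^*t-s\in I$, we have
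\[(q^*t)^{k+1-p}\in(s)+I^{k+1-p}.\]
Hence the $\CC$-linear morphism of complexes $q^*\colon\Omega_Z^{\le k}\to J_Z$ sends $K_Z$ into $J_Z(-D)$. In degree $k$ this is the identity of $\Omega_Z^k(-E)$. Applying $\bR\epsilon_*$ gives the factorization
\[\DB_X^k(-D)[-k]\longrightarrow K\longrightarrow J(-D)\]
in the derived category of sheaves of $\CC$-vector spaces.

\smallskip\noindent
\emph{Step 2: $K_Z\hookrightarrow\Omega_{Z,E}^{\le k}$ is a quasi-isomorphism.}
This is a variant of Deligne's comparison of the Hodge and pole order filtrations \cite[II.3.13]{De1}. The two complexes agree away from $E$. At a point of $E$, choose coordinates $(t,z)$. A germ of $\Omega^p_{Z,E}$ has a unique expansion
\[\sum_{w\ge1}\big(t^w\alpha_w+t^{w-1}dt\wedge\beta_w\big),\]
where $\alpha_w$ and $\beta_w$ are forms in $z$ of degrees $p$ and $p-1$. It lies in $K_Z^p$ exactly when $\alpha_w=0$ for $p\le k-w$ and $\beta_w=0$ for $p-1\le k-w$. The quotient complex is therefore
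\[\bigoplus_{w=1}^k\Big(t^w\,\Omega_E^{\le k-w}\ \oplus\ t^{w-1}dt\wedge\Omega_E^{\le k-w}\Big).\]
As $d(t^w\alpha)=wt^{w-1}dt\wedge\alpha+t^wd\alpha$, the $w$-th summand is a shift of the cone of multiplication by $w$ on $\Omega_E^{\le k-w}$. So it is acyclic.

\smallskip\noindent
\emph{Step 3: conclusion.}
Let $G$ be the extension by zero of the constant sheaf $\CC$ on $X\smallsetminus D$. The complex $\Omega^\bullet_{X_\bullet,E_\bullet}$ resolves $\epsilon^{-1}G$, so $\bR\epsilon_*\Omega^\bullet_{X_\bullet,E_\bullet}\simeq G$ by cohomological descent. Its filtration by degree of forms gives the Hodge filtration on the relative cohomology $H^*(X_\bullet,E_\bullet;\CC)$, and the associated spectral sequence degenerates at $E_1$ \cite[8.1.9 and 8.3.8]{De2}. By Step 2 we obtain a morphism
\[G\longrightarrow\bR\epsilon_*\Omega^{\le k}_{X_\bullet,E_\bullet}\simeq K\]
that is surjective on hypercohomology. The composition
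\[G\longrightarrow K\longrightarrow J(-D)\longrightarrow(\tau_{>k}J)(-D)\]
is zero, because its source is a sheaf and its target lies in positive degrees. Thus $K\to(\tau_{>k}J)(-D)$ is zero on hypercohomology, and Step 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $A\in\Dcoh(P)$ put $A^\vee=\RHom_{\cO_P}(A,\omega_P[N])$. For complexes coming from $X$ this is $\RHom_{\cO_X}(A,\omega_X^\bullet)$. When $m\gg0$, the sheaves $\cH^j(A^\vee)(m)$ are globally generated, and Serre vanishing and duality give natural isomorphisms
\[H^0\big(P,\cH^j(A^\vee)(m)\big)\simeq\HH^j\big(P,A^\vee(m)\big)\simeq\HH^{-j}\big(P,A(-m)\big)^*.\]
So Proposition \ref{prop:twist} shows that $\theta^\vee$ is zero on cohomology sheaves. By Lemma \ref{lem:J}, over the pre-$(k-1)$-Du Bois locus this says that the first arrow of the exact triangle
\[(\tau_{>0}\DB_X^k)^\vee\longrightarrow(\DB_X^k)^\vee\longrightarrow(\cH^0\DB_X^k)^\vee\overset{+1}{\longrightarrow}\]
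is zero on cohomology sheaves. The second arrow is therefore injective on them.
\end{proof}

\section{Application to vanishing}

\subsection{Proof of Theorem \ref{thm:vanishing}}
Let $0<i<\depth\cH^0\DB_X^k-1$. At every point $x$, Theorem \ref{thm:local} gives
\[(\cH^i\DB_X^k)_x\hookrightarrow H_x^{i+1}(\cH^0\DB_X^k)=0.\]
Hence $\cH^i\DB_X^k=0$. \qed

\begin{remark}[{\bf One degree at a time}]
For a fixed $i>0$, the proof of Lemma \ref{lem:germ} uses only that
\[(\cH^q\DB_X^p)_x=0\quad\text{for}\quad p<k,\quad p+q=i+k-1.\]
For isolated singularities, this condition at every $x$ can thus replace the pre-$(k-1)$-Du Bois hypothesis in Theorem \ref{thm:vanishing} for that value of $i$, and in Theorem \ref{thm:injectivity} for $j=-i$.
\end{remark}

\begin{remark}[{\bf Non-isolated singularities}]
Suppose that $X$ is pre-$(k-1)$-Du Bois and that $C=\tau_{>0}\DB_X^k$ has support of dimension at most $s$. Put $d=\depth\cH^0\DB_X^k$. As observed in \cite{PSV}, Theorem \ref{thm:general} implies that $\cH^i\DB_X^k=0$ for $0<i<d-s-1$, which is Conjecture H there. Indeed, it makes $\cH^j(C^\vee)$ a quotient of $\sExt^{j-1}_{\cO_X}(\cH^0\DB_X^k,\omega_X^\bullet)$, so $C^\vee$ lies in degrees $\le1-d$. The dual of a coherent sheaf with support of dimension at most $s$ lies in degrees $\ge-s$. Hence $C\simeq C^{\vee\vee}$ lies in degrees $\ge d-s-1$.
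\end{remark}

\end{document}
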